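\documentclass[12pt, reqno, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bcM}{\overline{\mathcal{M}}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

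\title{Chiral Zhu algebras and genus zero correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\pagestyle{plain}

\begin{abstract}
To a universal factorization algebra $\cA$, Nafcha attaches a derived associative algebra $\fZ^0_{\cA}$, puncture modules $\fZ^{\pm}_{\cA}$, a node bimodule $\fZ_{\cA}$ and a smoothing module $\tilde{\fZ}_{\cA}$. When $\cA$ comes from a quasi-conformal vertex algebra $V$, their zeroth homologies are the Zhu algebra, its induced modules, the mode-transition bimodule, and a sum of quotients of the enveloping algebra $U(V)$. We give a simpler proof of this theorem, with no spectral sequence and no stratification of the Ran space. By Grothendieck duality, a functional on the zeroth homology is a system of genus zero correlation functions which is regular along the boundary of the Losev--Manin spaces. Taylor expansion at a torus-fixed point turns such a system into a functional on $U(V)$.
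\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The modules over a vertex algebra $V$ can be studied in two ways. One can use the modes $v_{[m]}$ of the fields $v(z)$, which generate the enveloping algebra $U(V)$ of Frenkel and Zhu~\cite{FZ}. Or one can use the matrix coefficients of the products $v_1(z_1)\dotsm v_n(z_n)$, which are expansions of rational functions, called correlation functions~\cite{FHL}. The factorization algebras of Beilinson and Drinfeld~\cite{BD} are a geometric form of the second approach. A quasi-conformal vertex algebra defines one on every smooth curve~\cite{FBZ}, that is, a universal factorization algebra $\cA$.

What happens at a node is usually described through modes. The Zhu algebra $A(V)$ of~\cite{Zhu} is a subquotient of $U(V)$. It appears in the degeneration of conformal blocks~\cite{NT} and of the chiral homology of elliptic curves~\cite{vEH}. Damiolini, Gibney and Krashen~\cite{DGK} place at a node the bimodule induced from $A(V)$, which underlies their mode-transition algebra $\fA(V)$.

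In~\cite{Naf1}, Nafcha extends $\cA$ to nodal and punctured curves by integrating over configurations of points on chains of rational curves. This produces an algebra $\fZ^0_{\cA}$, modules $\fZ^{\pm}_{\cA}$ at a puncture, a bimodule $\fZ_{\cA}$ at a node, and its deformation $\tilde{\fZ}_{\cA}$. The main theorem of the sequel~\cite{Naf2} compares the two pictures, and our purpose is to prove it more simply.

\begin{theorem}
(\cite{Naf2}; see Theorem~\ref{thm:main}) Let $\cA$ be the universal factorization algebra of a quasi-conformal vertex algebra $V$. Then $H_0\fZ^0_{\cA}\simeq A(V)$ as associative algebras, and $H_0\fZ^{\pm}_{\cA}$ are the left and right $U(V)$-modules induced from $A(V)$. Moreover,
\[H_0\fZ_{\cA}\simeq \fA(V),\qquad H_0\tilde{\fZ}_{\cA}\simeq \fU(V)/\fI(V)~,\]
where the first is an isomorphism of bimodules and the last space is that of Definition~\ref{def:objects}.
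\end{theorem}

The only earlier proof we know is that of~\cite{Naf2}. It filters a Ran space by the number of points minus the number of components, describes the formal neighborhoods of the strata using charts on stacks of semistable curves, and forms a spectral sequence from their equivariant de Rham cohomology. The first differential is then computed on an expanded degeneration and matched with a truncated Jacobi identity.

None of these steps is needed if one computes the dual of $H_0$. Each of the five complexes has the form $\Gamma_c(\cV\otimes\omega)$ for a sheaf $\cV$, so a functional on its zeroth homology is an ordinary map of sheaves $\cV\to\cO$. The spaces of $n$ points are smooth toric varieties. On the open torus such a map is a correlation function, and on a chart with coordinates $t_0,\dots,t_n$ its Taylor series is
\[\sum_{\sigma}\phi(\sigma)\,t_0^{h_0}\dotsm t_n^{h_n}~.\]
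Here $\sigma$ runs over words of $n$ modes, $\phi$ is a functional on $U(V)$, and $h_n,\dots,h_0$ are the degrees through which $\sigma$ would move a vector of a graded module. Regularity along the boundary says that $\phi(\sigma)=0$ as soon as some $h_j$ is negative, and this is the relation which defines the Zhu algebra. Setting $t_j=0$ cuts a word in two, which gives both the product and the node bimodule.

From~\cite{Naf1,Naf2} we use only the construction of the objects in the theorem. The passage between modes and correlation functions is classical. It appears in~\cite{FHL} and~\cite[Chapters~4 and~10]{FBZ}, and in connection with $A(V)$ in~\cite{Zhu,GG,GN,NT}. Proposition~\ref{prop:modes} is a version of that argument, and we prove it in full. The classes $[\sigma]$ which realize the isomorphisms are the generators used in~\cite{Naf2}. A derived tensor product formula for $\fZ_{\cA}$ is given in~\cite{Naf1}; we do not use it. Unlike the spectral sequence, our argument does not address higher homology.

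\subsection{Notations and conventions}

The field $k$ is algebraically closed of characteristic zero. We fix a quasi-conformal vertex algebra $(V,\vac,T,Y)$, with no assumption of rationality or cofiniteness.
\begin{itemize}
\item Vectors of $V$ are taken homogeneous whenever their degree is used.
\item $W^{\lor}$ is the full linear dual of a vector space or complex $W$.
\item $\omega$ is the dualizing complex, and $\Gamma_c$ is the left adjoint to $!$-pullback of ind-coherent sheaves from a point.
\item The index sets $I,J,J',K$ are finite and nonempty, and $n=|I|$.
\item Ideals in $U(V)$ are understood to be closed, as in~\cite{DGK}.
\end{itemize}

\subsection{Overview}

Section~\ref{sec:VA} recalls the algebraic objects. Section~\ref{sec:ZA} recalls the geometric ones and dualizes their zeroth homology. Section~\ref{sec:H0} identifies the duals with correlation functions and proves the theorem.

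\section{Vertex algebras and their factorization algebras}\label{sec:VA}

\subsection{The enveloping algebra}

Consider the free algebra on symbols $v_{[m]}$, linear in $v\in V$, with $m\in\ZZ$ and $\deg v_{[m]}=\deg v-m-1$. A \emph{word} is a product of such symbols. Write $v(z)=\sum_m v_{[m]}z^{-m-1}$.

\begin{definition}
Complete each degree of the free algebra with respect to the spans of words having a right factor of degree $\le -N$, for $N\to\infty$. The algebra $U=U(V)$ is the quotient of this completion by the relations
\begin{equation}\label{eq:T1}
(Tv)(z)=\partial_z v(z),\qquad \vac(z)=1~,
\end{equation}
and by the Jacobi identity
\begin{multline}\label{eq:Jac}
\Res_w\Res_z\big(u(z)v(w)\,\iota_{z,w}g-v(w)u(z)\,\iota_{w,z}g\big)\\
=\Res_w\Res_x\,(Y(u,x)v)(w)\,g(w+x,w)
\end{multline}
for all $g\in k[z^{\pm1},w^{\pm1},(z-w)^{-1}]$. Here $\iota_{z,w}$ is expansion in $w/z$, and $g(w+x,w)$ is expanded in $x$.
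\end{definition}

Taking $g=z^rw^s(z-w)^c$ gives the usual component form of~\eqref{eq:Jac}. The case $c=0$ is the commutator formula.

For $a,b\ge0$, put
\[U_{a,b}=U_{a-b}/(U\cdot U_{<-b})_{a-b}=U_{a-b}/(U_{>a}\cdot U)_{a-b}~.\]
The product of $U$ induces maps $U_{a,c}\otimes U_{c,b}\to U_{a,b}$. Given $b$, define the \emph{heights} of a word $\sigma=\sigma_1\dotsm\sigma_n$ by
\[h_j=b+\deg(\sigma_{j+1}\dotsm\sigma_n),\qquad 0\le j\le n~,\]
and call $\sigma$ \emph{$(a,b)$-admissible} if $h_0=a$ and all $h_j\ge0$. Thus an element of $U_{a,b}^{\lor}$ is a functional on the free algebra which vanishes on non-admissible words and kills the relations~\eqref{eq:T1} and~\eqref{eq:Jac}, multiplied on both sides by arbitrary words. The first condition makes the sums in~\eqref{eq:Jac} finite.

\begin{definition}\label{def:objects}
The Zhu algebra is $A(V)=U_{0,0}$. The left and right modules induced from it are
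\begin{align*}
(U/U\cdot U_{<0})\otimes_{U_0}A(V)&=\bigoplus_{a\ge0}U_{a,0}~,\\
A(V)\otimes_{U_0}(U/U_{>0}\cdot U)&=\bigoplus_{b\ge0}U_{0,b}~.
\end{align*}
The mode-transition bimodule is
\[\fA(V)=(U/U\cdot U_{<0})\otimes_{U_0}A(V)\otimes_{U_0}(U/U_{>0}\cdot U)=\bigoplus_{a,b\ge0}U_{a,0}\otimes_{A(V)}U_{0,b}~.\]
These equalities hold because $U_0$ acts through $A(V)$ on the right of $U_{a,0}$ and on the left of $U_{0,b}$. Finally, let
\[\fU(V)=\bigoplus_{a,b\ge0}U_{a-b}\otimes t_0^{-a-1}t_\infty^{-b-1}dt_0dt_\infty~,\]
and let $\fI(V)$ be the sum of the subspaces $(U\cdot U_{<-b})_{a-b}$ of these summands. Then $\fU(V)/\fI(V)=\bigoplus_{a,b\ge0}U_{a,b}$.
\end{definition}

\begin{remark}
In~\cite[Section~4.2]{Naf2} the inequalities in $\fI(V)$ and in the induced modules are printed in the opposite direction. With $\deg v_{[m]}=\deg v-m-1$ they must be read as above. This reading agrees with the definitions of $A(V)$ and $\fA(V)$ in that paper, and with the degree conditions in its proof.
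\end{remark}

\subsection{The associated factorization algebra}

We recall the standard description of $\cA$ from~\cite[Section~3.4]{BD} and~\cite[Chapters~6, 19 and~20]{FBZ}. On the $I$-th power of a family of smooth curves, $\cA$ is $\cV_I\otimes\omega$. Here $\cV_I$ is a quasi-coherent sheaf with a flat connection along the fibers, which depends only on the formal neighborhood of the $I$ points. It has the following properties.

\begin{enumerate}
\item[(F1)] The restriction of $\cV_I$ to the diagonal given by a surjection $I\to J$ is $\cV_J$. Where the points of $J$ are disjoint from those of $J'$, we have $\cV_{J\sqcup J'}=\cV_J\boxtimes\cV_{J'}$.
\item[(F2)] A formal coordinate $\zeta$ centered at a point identifies $V$ with the fiber of $\cV_{\{1\}}$ there. Writing this as $v\mapsto[\zeta,v]$, we have $[\zeta/\lambda,v]=\lambda^{\deg v}[\zeta,v]$.
\item[(F3)] On $\GG_m^I$, away from the diagonals, the coordinates $z-z_i$ give $\cV_I=V^{\otimes I}\otimes\cO$, with connection $\nabla_i=\partial_{z_i}+T_i$. At the generic point of the diagonal $z_i=z_j$, the sheaf $\cV_I$ consists of the rational sections $s$ whose operator product expansion $Y_{ij}s$ has no pole. The restriction of $s$ to the diagonal is the constant term of $Y_{ij}s$.
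\end{enumerate}

In (F3), the Laurent series $Y_{ij}s$ is obtained by replacing $v_i\otimes v_j$ with $Y(v_i,x)v_j$, placed at $z_j$, and expanding the coefficient in $x=z_i-z_j$. Its polar part is the chiral product. Since $Y(Tv,x)=\partial_xY(v,x)$, we have $Y_{ij}\nabla_i=\partial_xY_{ij}$.

\section{Modules at nodes and punctures, and their duals}\label{sec:ZA}

\subsection{Spaces of stable configurations}\label{sec:config}

We write the definitions of~\cite[Section~3]{Naf2} in toric coordinates.

Let $L_I=\bcM_{0,2,I}$ be the Losev--Manin space. It classifies chains of projective lines with two end points and with points $(y_i)_{i\in I}$, which avoid the nodes and the ends, may coincide, and occupy every component. By~\cite{LM} (see also~\cite[Sections~2 and~3]{BB}), it is a smooth projective toric variety with torus $\GG_m^I/\GG_m$. Each ordering $I=\{1,\dots,n\}$ gives a chart $\bA^{n-1}$ with coordinates $z_{j+1}/z_j$, and these charts cover $L_I$. The $j$-th coordinate vanishes where a node separates the first $j$ points from the others. The boundary divisors are the products $L_J\times L_{J'}$, for $I=J\sqcup J'$, embedded by concatenation of chains.

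Add two further points, at $z=1$ and $z=q$. In the Losev--Manin space of these $n+2$ points, let $P_I$ be the union of the charts in which the new points come first and last, respectively. Each ordering of $I$ gives a chart $\bA^{n+1}\subset P_I$ with coordinates
\begin{equation}\label{eq:chart}
t_0=z_1,\quad t_j=z_{j+1}/z_j\ \ (0<j<n),\quad t_n=q/z_n;\qquad q=t_0\dotsm t_n~.
\end{equation}
The locus $t_0=t_n=0$ is $L_I$, embedded by attaching a three-pointed line at each end of a chain. Let $\hat P_I$ be the formal completion along it. Near $L_I$ the two new points meet no other marked point, so we may give them weight one in the sense of~\cite{Has}. Hence $\hat P_I$ is the space $\bcM^{\land}_{0,2+2,I}$ of~\cite{Naf2}, with marked points $\infty,1,q,0$, and $q$ is the stabilization map to $\bcM_{0,4}$. The five spaces of that paper, and the complexes attached to them, are the following closed subspaces of $\hat P_I$:
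\begin{equation}\label{eq:five}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
Y_I&\hat P_I&\{q=0\}&\{t_n=0\}&\{t_0=0\}&L_I\\ \hline
\fZ(Y)&\tilde{\fZ}_{\cA}&\fZ_{\cA}&\fZ^+_{\cA}&\fZ^-_{\cA}&\fZ^0_{\cA}
\end{array}
\end{equation}

To define $\fZ(Y)$, one passes to the de Rham stack of $Y_I$ relative to the stack of underlying semistable curves. That is, one identifies infinitesimally close positions of the $y_i$ on a given chain. Two such positions differ by a unique infinitesimal rotation. So this de Rham stack is $Y_I/\hat{\GG}_m^I$, where the $i$-th factor rescales $z_i$. The sheaves $\cV_I$ of the points $y_i$ descend to these quotients and define a sheaf $\cV$ on their colimit along the diagonals.

\begin{definition}
For $Y$ as in~\eqref{eq:five}, let
\[Y_{\Ran}=\colim_I\,Y_I/\hat{\GG}_m^I,\qquad \fZ(Y)=\Gamma_c(Y_{\Ran},\cV\otimes\omega)~.\]
\end{definition}

Concatenation of chains and (F1) give the product on $\fZ^0_{\cA}$, its actions on $\fZ^{\pm}_{\cA}$, and a map
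\begin{equation}\label{eq:glue}
\fZ^+_{\cA}\otimes\fZ^-_{\cA}\to\fZ_{\cA}~.
\end{equation}

The modes act as follows. The uncompleted divisor $P_I^+=\{t_n=0\}\subset P_I$ classifies stable configurations on $\bA^1$ with a chain attached at $0$. Contracting the chain gives $\kappa=(z_i):P^+_I\to\bA^I$. Let $\cM$ be the $!$-pullback of $\kappa_!(\cV\otimes\omega)$ along the map $\bA^1\to\Ran\bA^1$, $z\mapsto\{0,z\}$. For the inclusions $\imath$ of $0$ and $\jmath$ of $\GG_m$, we have
\[\imath^!\cM=\fZ^+_{\cA},\qquad \jmath^!\cM=(V\otimes\omega_{\GG_m})\otimes\fZ^+_{\cA}~.\]
The chiral action is the boundary map $\jmath_*\jmath^!\cM\to\imath_*\imath^!\cM[1]$, and $v_{[m]}$ acts through the de Rham class of $v\otimes z^mdz$. The same construction at $z=\infty$, with the sign of the residue reversed, gives the right action on $\fZ^-_{\cA}$. Applied to the two branches of a node, it gives the two actions on $\fZ_{\cA}$. Concatenation commutes with adding points on a branch, so~\eqref{eq:glue} is a map of bimodules.

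Finally, $z/z_i-1$ is a coordinate centered at $y_i$ on every chain, including the singular ones. On the complement of the diagonals, $\cV_I$ is therefore trivialized by the sections $e(v_1,\dots,v_n)=\bigotimes_i[z/z_i-1,v_i]$. By (F2), in the trivialization (F3) over the open torus of $P_I$,
\begin{equation}\label{eq:frame}
e(v_1,\dots,v_n)=z_1^{\deg v_1}\dotsm z_n^{\deg v_n}\;v_1\otimes\dotsb\otimes v_n~.
\end{equation}

\subsection{Duality}

Let $C(Y)$ be the space of families of $\cO$-linear maps $F_I:\cV_I\to\cO_{Y_I}$ which are horizontal for the vector fields $z_i\partial_{z_i}$ and compatible with all surjections $I\to J$, including bijections. We also allow $Y$ to be a product of spaces from~\eqref{eq:five}, with one index set for each factor and with the exterior product of the sheaves $\cV$.

\begin{lemma}\label{lem:dual}
The complex $\fZ(Y)$ is connective, and $(H_0\fZ(Y))^{\lor}\simeq C(Y)$. For a product, $H_0\fZ(Y\times Y')\simeq H_0\fZ(Y)\otimes H_0\fZ(Y')$. The maps induced by concatenation are dual to restriction of families.
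\end{lemma}

\begin{proof}
The prestack $Y_{\Ran}$ is a colimit of proper classical schemes $S$, namely the infinitesimal neighborhoods of $L_I$ in the terms $(\hat{\GG}_m^I)^p\times Y_I$ of the bar construction. So $\fZ(Y)=\colim_S\Gamma(S,\cV_S\otimes\omega_S)$. Grothendieck duality~\cite{Har,Nee} says that $\Gamma(S,-)^{\lor}=R\Hom(-,\omega_S)$ and $R\mathcal{H}om(\omega_S,\omega_S)=\cO_S$. Hence
\[\fZ(Y)^{\lor}\simeq\lim_S R\Hom_S(\cV_S,\cO_S)~.\]
Each $\cV_S$ is the derived pullback of a sheaf, so each term lies in cohomological degrees $\ge0$. The same then holds for the limit, and its $H^0$ is the ordinary limit of the spaces $\Hom_S(\cV_S,\cO_S)$. The limit over neighborhoods gives the maps $F_I$, the limit over $p$ imposes horizontality, and the limit over $I$ imposes compatibility.

This identification is natural in $Y_{\Ran}$ and applies equally to products. For these, the K\"unneth formula on the schemes $S\times S'$ gives $\fZ(Y\times Y')\simeq\fZ(Y)\otimes\fZ(Y')$, and both factors are connective.
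\end{proof}

Forgetting the two added points gives a vector bundle $\pi:P_I\to L_I$ with fiber coordinates $t_0,t_n$. It does not change the formal neighborhood of the $y_i$, so $\cV_I$, its connection and its sections $e$ are pulled back from $L_I$. Let $\cO_{a,b}\subset\pi_*\cO_{P_I}$ be the line bundle on $L_I$ generated on each chart by $t_0^at_n^b$. The decomposition $\pi_*\cO_{\hat P_I}=\prod_{a,b\ge0}\cO_{a,b}$ is horizontal and compatible with diagonals. Write $C_{a,b}$ for the space of families with values in $\cO_{a,b}$; these are defined on all of $P_I$. Lemma~\ref{lem:dual} gives
\begin{equation}\label{eq:duals}
\begin{aligned}
(H_0\tilde{\fZ}_{\cA})^{\lor}&=\prod_{a,b}C_{a,b}~,&\qquad (H_0\fZ^+_{\cA})^{\lor}&=\prod_aC_{a,0}~,\\
(H_0\fZ^0_{\cA})^{\lor}&=C_{0,0}~,&(H_0\fZ^-_{\cA})^{\lor}&=\prod_bC_{0,b}~.
\end{aligned}
\end{equation}

\section{The zeroth homology}\label{sec:H0}

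\subsection{Correlation functions}

We show that $C_{a,b}=U_{a,b}^{\lor}$. Let $R_n=k[z_i^{\pm1},(z_i-z_j)^{-1}]$. Expansion in the region $|z_1|\gg\dotsb\gg|z_n|$ is an embedding of integral domains
\[\iota:R_n\to k[\![t_1,\dots,t_{n-1}]\!][t_1^{-1},\dots,t_{n-1}^{-1},z_1^{\pm1}]~.\]

\begin{definition}
A \emph{system of correlation functions of type $(a,b)$} is a collection of linear maps $G:V^{\otimes n}\to R_n$, for $n\ge1$, such that:
\begin{enumerate}
\item[(C1)] $G$ is invariant under simultaneous permutations of the $v_i$ and the $z_i$.
\item[(C2)] $G(\dots,Tv_i,\dots)=\partial_{z_i}G(\dots,v_i,\dots)$.
\item[(C3)] The Laurent expansion of $G(v_1,\dots,v_n)$ in $x=z_i-z_{i+1}$ is
\[G(\dots,Y(v_i,x)v_{i+1},\dots)~,\]
with the new vector placed at $z_{i+1}$.
\item[(C4)] $q^b\prod_iz_i^{\deg v_i}\cdot\iota G(v_1,\dots,v_n)\in t_0^at_n^b\,k[\![t_1,\dots,t_{n-1}]\!]$.
\end{enumerate}
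\end{definition}

\begin{lemma}\label{lem:corr}
Restriction to the open torus of $P_I$, written as $F=q^bG$, identifies $C_{a,b}$ with the space of systems of type $(a,b)$.
\end{lemma}

\begin{proof}
In a chart of $L_I$, the complement of the diagonals has coordinate ring
\[k[t_1,\dots,t_{n-1}][(1-t_i\dotsm t_{j-1})^{-1}]_{i<j}=R_n\cap k[\![t_1,\dots,t_{n-1}]\!]~.\]
The equality follows by clearing the denominators, which are units in the power series ring. So by~\eqref{eq:frame}, conditions (C1) and (C4) say that $q^bG$ is a family of maps $\cV_I\to\cO_{a,b}$ on the complements of the diagonals, compatible with bijections. Condition (C2) says that these maps are horizontal.

It remains to show that (C3) holds exactly when the maps extend across the diagonals $z_i=z_j$ and are compatible with restriction to them. The variety $L_I$ is smooth, $\cO_{a,b}$ is a line bundle, and each diagonal is an irreducible divisor meeting the open torus. Both properties can therefore be tested at the generic points of the diagonals. By (F3), they amount to
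\begin{equation}\label{eq:const}
G(s)\text{ is regular and }G(s)|_{x=0}=G(Y_{ij}s)|_{x=0}\qquad\text{for all }s\in\cV_I~.
\end{equation}
On the other hand, (C3) says that $G(s)=G(Y_{ij}s)$ as Laurent series in $x$, for all rational sections $s$. This implies~\eqref{eq:const}. Conversely, applying~\eqref{eq:const} to $\nabla_i^ms$ shows that the $m$-th Taylor coefficients of $G(s)$ and $G(Y_{ij}s)$ agree for $s\in\cV_I$. Every rational section lies in $\cV_I$ after multiplication by a power of $x$, so (C3) follows.
\end{proof}

\begin{proposition}\label{prop:modes}
The formula $\iota G(v_1,\dots,v_n)=\phi(v_1(z_1)\dotsm v_n(z_n))$ is a bijection between functionals $\phi\in U_{a,b}^{\lor}$ and systems $G$ of type $(a,b)$.
\end{proposition}

\begin{proof}
For any functional $\phi$ on the span of nonempty words, write $\Phi=\phi(v_1(z_1)\dotsm v_n(z_n))$. Since $z_i=t_0\dotsm t_{i-1}$ and $q=t_0\dotsm t_n$, we have
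\begin{equation}\label{eq:key}
q^b\prod_iz_i^{\deg v_i}\cdot\Phi=\sum_{\sigma=(v_1)_{[m_1]}\dotsm(v_n)_{[m_n]}}\phi(\sigma)\,t_0^{h_0}\dotsm t_n^{h_n}~,
\end{equation}
where the $h_j$ are the heights of $\sigma$. So (C4) for $\Phi$ says that $\phi$ vanishes on non-admissible words. Condition (C2) is the first relation in~\eqref{eq:T1}.

\emph{Rationality.} Let $\phi\in U_{a,b}^{\lor}$. Choose an even $N\ge0$ with $(v_i)_{(m)}v_j=0$ for all $i,j$ and $m\ge N$, and put $\delta=\prod_{i<j}(z_i-z_j)^N$. By~\eqref{eq:Jac} with $g=z^rw^s(z-w)^N$, the series $\delta\Phi$ does not depend on the order of the fields. It is homogeneous, and by (C4) the exponents of $z_n$ in it are bounded below. Any field can be put last, so the exponents of every $z_i$ are bounded below. Hence $\delta\Phi$ is a Laurent polynomial, and $\Phi=\iota G$ for some $G$ satisfying (C1).

\emph{The Jacobi identity.} Suppose only that $\Phi=\iota G$, where $G$ satisfies (C1) and (C4). We claim that~\eqref{eq:Jac} for $\phi$ is equivalent to (C3). Fix $i$ and write $u,v,z,w$ for $v_i,v_{i+1},z_i,z_{i+1}$. Expand every denominator of $G$ except $z-w$, and take the coefficient of a monomial in the other $n-2$ variables. Only finitely many terms contribute, because the monomial fixes the exponents of all $t_j$ with $j\ne i$, and each expanded denominator involves one of these. The result is therefore an element $f\in k[z^{\pm1},w^{\pm1},(z-w)^{-1}]$. The monomial selects words $\alpha$ and $\beta$ to the left and right of our two fields, and by (C1),
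\[\iota_{z,w}f=\phi(\alpha\,u(z)v(w)\,\beta),\qquad \iota_{w,z}f=\phi(\alpha\,v(w)u(z)\,\beta)~.\]
By the residue theorem in $z$, the value of $\phi(\alpha\,\cdot\,\beta)$ on the left side of~\eqref{eq:Jac} is $\Res_w\Res_x(fg)(w+x,w)$. It equals the value on the right side for all $g$ if and only if
\[f(w+x,w)=\phi\big(\alpha\,(Y(u,x)v)(w)\,\beta\big)~;\]
for necessity, take $g=w^s(z-w)^c$. Expansion in $x$ commutes with our extraction of coefficients, so these identities, for all monomials, are (C3).

\emph{The vacuum.} We have shown that every $\phi\in U_{a,b}^{\lor}$ gives a system. The system determines $\phi$, since $1=\vac_{[-1]}$. Conversely, a system $G$ gives a functional $\phi$ on nonempty words which has all the required properties except possibly $\vac(z)=1$. By (C1), and by (C3) with $v_i=\vac$, inserting $\vac(z)$ anywhere in a nonempty word does not change the value of $\phi$. By (C2) the function $G(\vac)$ is a constant, and by (C4) it is zero unless $a=b$. Taking this constant as the value of $\phi$ on the empty word gives $\phi\in U_{a,b}^{\lor}$.
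\end{proof}

\subsection{The algebra and its modules}

\begin{theorem}\label{thm:main}
Let $\cA$ be the universal factorization algebra of a quasi-conformal vertex algebra $V$. There are isomorphisms:
\begin{enumerate}
\item $H_0\tilde{\fZ}_{\cA}\simeq\fU(V)/\fI(V)$.
\item $H_0\fZ^0_{\cA}\simeq A(V)$, of associative algebras.
\item $H_0\fZ^+_{\cA}\simeq(U/U\cdot U_{<0})\otimes_{U_0}A(V)$, of left $U(V)$-modules.
\item $H_0\fZ^-_{\cA}\simeq A(V)\otimes_{U_0}(U/U_{>0}\cdot U)$, of right $U(V)$-modules.
\item $H_0\fZ_{\cA}\simeq H_0\fZ^+_{\cA}\otimes_{H_0\fZ^0_{\cA}}H_0\fZ^-_{\cA}\simeq\fA(V)$, of $U(V)$-bimodules.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (1). The origin of the chart~\eqref{eq:chart} lies on no diagonal. On an infinitesimal neighborhood $S$ of it, the sections $e$ give
\[\Gamma(S,\cV_I\otimes\omega_S)=V^{\otimes n}\otimes\cO(S)^{\lor}~.\]
Let $\sigma=(v_1)_{[m_1]}\dotsm(v_n)_{[m_n]}$ be a nonempty $(a,b)$-admissible word. Define $[\sigma]\in H_0\tilde{\fZ}_{\cA}$ to be the class of $e(v_1,\dots,v_n)$ tensored with the functional ``coefficient of $t_0^{h_0}\dotsm t_n^{h_n}$''. By~\eqref{eq:duals}, Lemma~\ref{lem:corr} and Proposition~\ref{prop:modes},
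\[(H_0\tilde{\fZ}_{\cA})^{\lor}=\prod_{a,b}U_{a,b}^{\lor}~,\]
and by~\eqref{eq:key} the value of an element $(\phi_{a,b})$ on $[\sigma]$ is $\phi_{a,b}(\sigma)$. So $\sigma\mapsto[\sigma]$ is a well-defined map $\bigoplus U_{a,b}\to H_0\tilde{\fZ}_{\cA}$ whose transpose is an isomorphism. This proves (1). The same argument with $a=b=0$, with $b=0$ and with $a=0$ gives (2), (3) and (4) as isomorphisms of vector spaces.

Next we compare products. Concatenation identifies a product of two charts with the locus $t_j=0$ in a larger chart. It preserves the origins, the coordinates and the sections $e$. Hence
\begin{equation}\label{eq:product}
[\alpha]\cdot[\beta]=[\alpha\beta]\qquad\text{for }\alpha\in U_{a,0},\ \beta\in U_{0,b}~,
\end{equation}
as both sides extract the same Taylor coefficient from every family. This completes (2), and identifies the actions of $H_0\fZ^0_{\cA}$ on $H_0\fZ^{\pm}_{\cA}$ with multiplication.

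To complete (3), let $\phi\in U_{a,0}^{\lor}$. The corresponding family is defined on all of $P_I^+$. By adjunction it gives a map $\cM\to\omega_{\bA^1}$, with $\cM$ as in Section~\ref{sec:config}. Over $0$ this map is $\phi$. Over $\GG_m$, its value on $v\otimes[\sigma]$ is obtained from $G(v,v_1,\dots,v_n)$ by keeping the position $z$ of $v$ and taking a Taylor coefficient in the other variables. That value is $\phi(v(z)\sigma)$. The boundary map is natural, and for $\omega_{\bA^1}$ it is the residue. Therefore
\[\phi(v_{[m]}\cdot[\sigma])=\Res_z z^m\phi(v(z)\sigma)=\phi(v_{[m]}\sigma)~.\]
As $a$ and $\phi$ are arbitrary, the chiral action is left multiplication. For (4) the additional point comes last, and the same argument applies to $\phi(\sigma\,v(z))$.

It remains to prove (5). By Lemma~\ref{lem:dual}, $(H_0\fZ_{\cA})^{\lor}=\prod C^{\mathrm{nd}}_{a,b}$, where $C^{\mathrm{nd}}_{a,b}$ consists of the families with values in $\cO_{a,b}/q\cO_{a-1,b-1}$. (A sheaf with a negative index is zero.) On $H_0$, the transpose of~\eqref{eq:glue} is the product of the restriction maps
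\[r_{a,b}:C^{\mathrm{nd}}_{a,b}\to(U_{a,0}\otimes U_{0,b})^{\lor}~.\]
Since~\eqref{eq:glue} is a map of bimodules, it suffices to show that $r_{a,b}$ is injective with image $(U_{a,0}\otimes_{A(V)}U_{0,b})^{\lor}$.

If $ab=0$, then $C^{\mathrm{nd}}_{a,b}=U_{a,b}^{\lor}$, and $r_{a,b}$ is dual to multiplication by~\eqref{eq:product}. One of the two factors is the unital algebra $A(V)$, so the claim holds.

If $a,b>0$, then $q=t_0\dotsm t_n$ shows that $\cO_{a,b}/q\cO_{a-1,b-1}$ is the restriction of $\cO_{a,b}$ to the boundary $t_1\dotsm t_{n-1}=0$ of $L_I$. The boundary has simple normal crossings. So a section on it is a collection of sections on the components $L_J\times L_{J'}$ which agree on the pairwise intersections $L_J\times L_K\times L_{J'}$. On these two kinds of products, $\cV_I$ is an exterior product by (F1), and $\cO_{a,b}$ is $\cO_{a,0}\boxtimes\cO_{0,b}$ and $\cO_{a,0}\boxtimes\cO\boxtimes\cO_{0,b}$ respectively. A diagonal meets $L_J\times L_{J'}$ only if it identifies no point of $J$ with a point of $J'$, and then it meets it in a product of diagonals. Lemma~\ref{lem:dual} for products thus gives an exact sequence
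\[0\to C^{\mathrm{nd}}_{a,b}\xrightarrow{r_{a,b}}(U_{a,0}\otimes U_{0,b})^{\lor}\to(U_{a,0}\otimes A(V)\otimes U_{0,b})^{\lor}~,\]
whose last arrow is the difference of the two restrictions. By~\eqref{eq:product}, that arrow is dual to $\alpha\otimes\gamma\otimes\beta\mapsto\alpha\gamma\otimes\beta-\alpha\otimes\gamma\beta$. This proves (5).
\end{proof}

\begin{remark}
The proof of (5) in~\cite{Naf2} regards $H_0\fZ_{\cA}$ as a subspace of $H_0\tilde{\fZ}_{\cA}$. We avoided this because the natural map, which by~\eqref{eq:product} is the multiplication $\fA(V)\to\bigoplus U_{a,b}$, need not be injective.

For example, let $V$ be the quotient of the commutative vertex algebra $k[\xi,T\xi,\dots]$, with $\deg\xi=1$, by the square of its augmentation ideal. By (C3), any correlation function with two arguments in that ideal vanishes. So all products $\xi_{[m]}\xi_{[m']}$ are zero, and $U(V)$ is the square-zero extension $k\oplus\bigoplus_mk\,\xi_{[m]}$, which does satisfy~\eqref{eq:T1} and~\eqref{eq:Jac}. The element $\xi_{[-1]}\otimes\xi_{[1]}$ spans $U_{1,0}\otimes_{A(V)}U_{0,1}\simeq k$ and maps to zero in $U_{1,1}$.
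\end{remark}

\end{document}
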